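\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\osc}{osc}
\def\R{\mathbb{R}}
\def\theta{\vartheta}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\Op}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problems}[theorem]{Open Problems}
\numberwithin{equation}{section}

\begin{document}

\title{Curve shortening flow for networks of Jordan arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite networks of grain boundaries in the plane whose curves
meet in threes and are merely continuous. The curves may have infinite
length, no tangents, and even positive area. Every such network is the
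initial condition of a family of smooth networks that move by curve
shortening flow and form $120$ degree angles. This solution is unique if
and only if the initial network has area zero. In that case, it also
depends continuously on the initial network.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}

\noindent We study finite networks of curves in $\R^2$ that meet in
threes and move by curve shortening flow. They model the boundaries
between the grains of a two-dimensional polycrystal. For positive times,
the curves at a triple point have to enclose angles of $120^\circ$. As in
\cite{SS}, we call this the balancing condition. O.\,Schn\"urer and
F.\,Schulze \cite{SS} proved that three distinct half-lines have a unique
self-similar evolution which is balanced for $t>0$, and asked whether
curves that are not straight can be evolved as well. Behind this lies the
question of how much regularity the flow requires of its initial
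condition. In this paper, we show that continuity suffices. The initial
curves may be arbitrary Jordan arcs. For instance, they may be fractals,
or spiral around a triple point infinitely often. We also determine
exactly when the solution is unique.

To state the result, we fix a finite connected graph $G$ in which every
vertex has degree three and every edge lies on a cycle. Multiple edges
are allowed. A \emph{network} is an injective continuous map
$\gamma:G\to\R^2$, up to reparametrization of the edges. We denote it by
its image $\Gamma$. The images $\Gamma^e$ of the edges are its
\emph{curves}, the images of the vertices are its \emph{triple points},
and the components of $\R^2\setminus\Gamma$ are its \emph{grains}. The
assumption on cycles says that every curve separates two different
grains. It implies that each grain is bounded by a Jordan curve and that
three different grains meet at each triple point.

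For two networks, let $d(\Gamma,\Gamma')$ be the maximum of the distances
between corresponding triple points and of the Hausdorff distances
between corresponding curves. Let $d_F(\Gamma,\Gamma')$ be the infimum of
$\sup_G|\gamma-\gamma'|$ over all parametrizations. Then $d\le d_F$.
Given a network $N$, we look for networks $\Gamma_t=\gamma(G,t)$,
$0<t\le T$, such that
\begin{itemize}
\item for every closed edge $e$, the map $\gamma$ is smooth on
  $e\times(0,T]$ and $\gamma(\cdot,t)|_e$ is an immersion,
\item at each triple point, the three outgoing unit tangents fulfill
  $$\tau_1+\tau_2+\tau_3=0,$$
\item the normal velocity equals the curvature vector,
  $$(\partial_t\gamma)^\perp=\vec\kappa,$$
\item $d(\Gamma_t,N)\to0$ for $t\to0$.
\end{itemize}

\begin{definition}
A family $(\Gamma_t)$ with these properties is called a solution starting
from $N$. A network is called regular if its curves are smoothly immersed
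up to their end points and the balancing condition holds.
\end{definition}

\noindent Our result is

\begin{theorem}\label{main thm}
For every network $N$, there is $T>0$ with the following properties.
\begin{enumerate}[(i)]
\item There exists a solution $(\Gamma_t)_{0<t\le T}$ starting from $N$
  for which even $d_F(\Gamma_t,N)\to0$ as $t\to0$.
\item If $N$ has area zero, any two solutions starting from $N$ coincide
  as long as both exist. Moreover, if $d(N_j,N)\to0$, then solutions
  starting from $N_j$ extend to $(0,T]$ for large $j$ and converge
  smoothly, on compact subsets of $(0,T]$, to the solution starting
  from $N$.
\item If $N$ has positive area, there are two solutions starting from $N$
  that differ at every time $t\in(0,T]$.
\end{enumerate}
\end{theorem}

\noindent Let us outline the proof. We approximate $N$ by regular
networks and let these evolve. Their initial lengths are in general
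unbounded, so neither the decay of length nor the monotonicity formula
gives any information at first. We work with areas instead. By the
Gau\ss{}-Bonnet theorem, a thin finger of a grain loses area at the rate
$\pi$. A triple point on its boundary returns area only at the rate
$\pi/3$. We use this gap twice.

First, a triple point might run along one of its curves at an arbitrarily
high speed and hit the next triple point. It would then drag a thin
finger of the opposite grain behind it. A maximum principle for the area
of that finger rules this out. Second, we measure by how much a grain
violates a relative isoperimetric inequality. This defect decreases at a
definite rate until it vanishes. From then on, we obtain bounds for
length and curvature that allow us to pass to a limit.

For uniqueness, we join two solutions at a small time by a path of
regular networks which sweeps out little area, and evolve the whole path.
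The primitive of the normal variation solves a heat equation on the
network. It obeys a maximum principle whose constants do not involve the
curvature. Hence the two solutions stay close in a weak norm.

Short-time existence for regular networks goes back to L.\,Bronsard and
F.\,Reitich \cite{BR} and to C.\,Mantegazza, M.\,Novaga, and
V.\,Tortorelli \cite{MNT}. M.\,G\"o\ss{}wein, J.\,Menzel, and A.\,Pluda
\cite{GMP} obtained existence and uniqueness for balanced networks of
class $W^{2-2/p}_p$, $p>3$. Self-similarly expanding networks were
constructed in \cite{SS,MS}. For curves of bounded curvature that violate
the balancing condition, T.\,Ilmanen, A.\,Neves, and F.\,Schulze
\cite{INS} proved short-time existence; see \cite{SW,LMPS} for other
approaches. The papers \cite{MS,INS,LMPS} also allow more than three
curves at a point, which we do not. Uniqueness for unbalanced data was
studied in \cite{Saez} under an a priori bound on the curvature. The weak
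solutions of L.\,Kim and Y.\,Tonegawa \cite{KT} start from very general
sets of locally finite length. We know of no earlier existence result for
networks with triple points whose length is not locally finite. A survey
of the subject is \cite{MNPS}.

For a single closed curve, J.\,Lauer \cite{Lauer} discovered that
arbitrary Jordan curves are smoothed instantly. He counts intersection
points, a method which is not available in the presence of triple points.
We use his length estimate only if $N$ has positive area. Isoperimetric
estimates for curve shortening flow are due to R.\,Hamilton
\cite{Hamilton} and to B.\,Andrews and P.\,Bryan \cite{AB}, and a version
for three curves appears in \cite{MNT}. There, an initial bound is
preserved, whereas we have to create one. That regularity should set in
after a waiting time determined by an area is a principle of A.\,Sobnack
and P.\,Topping \cite{ST}. The primitive in our uniqueness proof is a
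linearized relative of the primitive of the Liouville form used in
\cite{INS}.

Section \ref{eqn sec} contains the evolution equations and the known
results that we need. We control the triple points in Section
\ref{triple sec} and the shape of the grains in Section \ref{grain sec}.
Solutions are constructed in Section \ref{ex sec}, and their uniqueness
is the subject of Section \ref{uni sec}. Appendix \ref{further sec}
gives a continuation criterion and lists some open problems.

\section{Derivation of the Equations}\label{eqn sec}

\noindent A regular network $\Gamma_0$ has a unique maximal evolution
$(\Gamma_t)$, which we call a \emph{regular solution}. It is smooth for
$t>0$ and continuous in $C^1$ up to $t=0$. It can be continued as long as
the curvature is bounded and the lengths of the curves are bounded below,
see \cite{MNT}, \cite[Theorems 1.1 and 1.2]{GMP}, and \cite{MNPS}. The
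linearized problem is uniquely solvable \cite{GMP}, so by the implicit
function theorem, regular solutions depend smoothly on parameters in the
initial data. For $t>0$, the curves are real analytic in their interior.
They stay embedded: the strong maximum principle excludes a first contact
at interior points, and a balanced triple point cannot touch another part
of the network without crossing it. For the same reasons, a closed curve
that moves by curve shortening flow and starts in a grain stays there.

The length $L(t)$ of $\Gamma_t$ fulfills $L'=-\int\kappa^2\,ds$. Put
$g(X)=(4\pi)^{-1/2}e^{-|X|^2/4}$, $\Sigma_r=(\Gamma_{t-r^2}-x)/r$, and
$\Theta(x,t,r)=\int_{\Sigma_r}g\,ds$. Huisken's monotonicity formula
\cite{Huisken,MNT} reads
\begin{equation}\label{mon eq}
r\,\partial_r\Theta(x,t,r)
=2\int_{\Sigma_r}\left|\vec\kappa+\tfrac12X^\perp\right|^2g\,ds.
\end{equation}
As $1.51<\sqrt{2\pi/e}$, the following is a special case of
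\cite[Theorem 1.3 and Remarks 1.4]{INS}.

\begin{theorem}[Ilmanen, Neves, Schulze]\label{INS thm}
Let a regular solution be defined on a neighborhood of
$[t_0-2\rho^2,t_0]$. Assume that $\Theta(x,t,r)\le1.51$ for all
$x\in\R^2$, $t\in(t_0-\rho^2,t_0)$, and $0<r<\rho/2$. Then
$|\partial_s^j\kappa|\le C_j\rho^{-1-j}$ at time $t_0$ for all $j\ge0$.
\end{theorem}

\noindent On the boundary of a grain $W$, we choose the sign of $\kappa$
such that the outward normal velocity is $-\kappa$. We write $|E|$ for
the area of a set $E$. For a bounded grain with $n$ triple points, the
Gau\ss{}-Bonnet theorem gives
\begin{equation}\label{area eq}
\frac d{dt}|W_t|=-2\pi+\frac{n\pi}3.
\end{equation}
The area of the complement of the unbounded grain changes at the rate
$-2\pi-n\pi/3$.

A \emph{cross-cut} of $W$ is a simple arc in $W$ with two distinct end
points on $\partial W$. It divides $W$ into two parts. We will single out
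one of them and call it the \emph{pocket} with \emph{mouth} $c$. Its
boundary consists of the cross-cut $c$ and an arc
$\sigma\subset\partial W$. Suppose that the pocket is bounded, that $c$
is a circular arc of opening angle $\omega$, and that the pocket lies on
the inner side of $c$. Let $\alpha,\alpha'\in[0,\pi]$ be the interior
angles of the pocket at the end points of $c$. If there are $n$ triple
points in the interior of $\sigma$, then
\begin{equation}\label{GB eq}
\int_\sigma\kappa\,ds=\alpha+\alpha'-\omega-\frac{n\pi}3.
\end{equation}

Write $\partial_t\gamma=\vec\kappa+\zeta\tau$ and
$\Op=\partial_t-\partial_s^2-\zeta\partial_s$. For a smooth function $f$
in the plane, we have
\begin{equation}\label{heat eq}
\Op(f\circ\gamma)=-D^2f(\tau,\tau).
\end{equation}
We say that a continuous function on $G$ fulfills the \emph{Kirchhoff
condition} if its three outgoing arc length derivatives add up to zero at
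each triple point. By the balancing condition, this is so for
$f\circ\gamma$.

Finally, we linearize the flow. Let $u$ be a parameter on an edge, $\nu$
the counterclockwise rotation of $\tau$, and $\theta$ the angle of
$\tau$. Subscripts of $\gamma$ and $\theta$ denote derivatives.

\begin{lemma}\label{lin lem}
Let $\gamma(u,t,\lambda)$ be a smooth family of regular solutions and
$h=\langle\gamma_\lambda,\nu\rangle$. For fixed $\lambda$ and $t>0$, the
one-form
$$\xi=\det(\gamma_u,\gamma_\lambda)\,du
+\big(\theta_\lambda+\det(\gamma_t,\gamma_\lambda)\big)\,dt$$
has continuous local primitives $F$, also at the triple points. They
fulfill $\partial_sF=h$, $\Op F=0$, and the Kirchhoff condition.
\end{lemma}

\begin{proof}
With $\vec\kappa=\kappa\nu$, the flow equation says that
$\det(\gamma_u,\gamma_t)=\theta_u$. Therefore
$$\partial_t\det(\gamma_u,\gamma_\lambda)
-\partial_u\det(\gamma_t,\gamma_\lambda)
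=\partial_\lambda\det(\gamma_u,\gamma_t)=\partial_u\theta_\lambda,$$
and $\xi$ is closed. At a triple point, the three curves have the same
$\gamma_t$ and $\gamma_\lambda$. As the angles are fixed, they also have
the same $\theta_\lambda$. So the primitives on the three curves can be
matched. Clearly $\partial_sF=\det(\tau,\gamma_\lambda)=h$, which also
gives the Kirchhoff condition. With
$b=\langle\gamma_\lambda,\tau\rangle$, we find
$\theta_\lambda=\partial_sh+\kappa b$ and
$\det(\gamma_t,\gamma_\lambda)=\zeta h-\kappa b$. Thus
$\partial_tF=\partial_sh+\zeta h$.
\end{proof}

\section{Motion of one Triple Point}\label{triple sec}

\noindent From now on, the network $N$ is fixed and constants may depend
on it. We show here that a regular solution which starts near $N$ remains
near $N$ for a time that does not depend on its length or curvature. The
main point is that one triple point cannot carry a grain far in a short
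time.

\begin{lemma}\label{finger lem}
Let $W_t$, $0\le t\le t_1$, be a grain of a regular solution and $p(t)$ a
triple point on its boundary. Let $\Lambda_t$ be the union of the two
curves of $\partial W_t$ that meet at $p(t)$, without their other end
points. Assume that
$$\overline{B_\rho(y)}\cap\overline{W_0}=\emptyset
\quad\text{and}\quad
\overline{B_\rho(y)}\cap\partial W_t\subset\Lambda_t
\quad\text{for }0\le t\le t_1.$$
If $t_1\le\rho^2/40$, then $W_{t_1}\cap B_{\rho/2}(y)=\emptyset$.
\end{lemma}

\begin{proof}
We scale such that $\rho=1$. The assumptions persist if $y$ is moved
slightly, and it suffices to treat a dense set of such points. So we may
assume that $y$ is not the center of curvature of a curve at $p(t)$ for
any $t>0$. Then, for $t>0$, every circle around $y$ of radius at most one
meets $\partial W_t$ in finitely many points. Indeed, the curves are
analytic in their interior and have at most first order contact with the
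circle at $p(t)$.

Let $v(x,t)=|x-y|^2+3t$. By \eqref{heat eq}, $\Op v=1$ along the curves.
For $\frac25\le a\le1$, the set $D(a,t)=\{v(\cdot,t)\le a\}$ is a closed
disk of radius $r=\sqrt{a-3t}$, and $\pi r^2>1$. Let $R(a,t)$ be the
component of $W_t\setminus D(a,t)$ whose closure contains the connected
set $\partial W_t\setminus\Lambda_t$. We put
$$E(a,t)=W_t\setminus R(a,t),\qquad A(a,t)=|E(a,t)|\in[0,\infty].$$
The function $A$ vanishes for $t=0$ and is non-decreasing in $a$. It is
upper semicontinuous, because a compact subset of $R(a,t)$ lies in
$R(a',t')$ for all nearby $(a',t')$. If $R(a,t)$ is unbounded, the same
is true for the exterior of a large disk.

Fix $a$ and $t>0$, and suppose that the interior of $D=D(a,t)$ is not
contained in $W_t$. Then the components of $W_t\cap\partial D$ that
border on $R(a,t)$ are finitely many cross-cuts $c_j$. Let $P_j$ be the
part of $W_t\setminus c_j$ that does not contain $R(a,t)$. These pockets
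are disjoint, and together with their mouths they make up $E(a,t)$. They
may leave $D$ again, but $P_j$ lies on the inner side of $c_j$, and its
boundary arc $\sigma_j$ lies in $\Lambda_t$. In the notation of
\eqref{GB eq}, we set
$$S=\sum_j\left(\alpha_j+\alpha_j'+\tfrac12\omega_j\right).$$

\emph{Step 1: Dependence on time.} We claim that, for $\eta\searrow0$,
\begin{align}
\liminf A(a,t-\eta)&\ge\min\{A(a,t),1\},\label{no jump}\\
A(a,t-\eta)&\ge A(a,t)+\left(S-\tfrac\pi3\right)\eta-o(\eta)
\quad\text{if }A(a,t)<1.\label{rate}
\end{align}
If the interior of $D$ lies in $W_t$, then $A(a,t)>1$ and
\eqref{no jump} is obvious. Otherwise, consider an end point $z$ of a
mouth $c_j$. Either $\sigma_j$ enters the interior of $D$ at $z$, or it
stays outside $D$ near $z$. In the second case, $P_j$ contains the
interior of $D$ near $z$. Then $z$ is not a triple point and
$v|_{\partial W_t}$ has a local minimum at $z$. As $\Op v=1$, the time
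derivative of $v$ along the flow is at least one there.

We push $c_j$ slightly into $P_j\cap D$. End points of the first kind are
moved along $\sigma_j$, and those of the second kind are kept. This gives
a cross-cut $\tilde c_j$ with pocket $\tilde P_j\subset P_j$, such that
$v<a$ on $\tilde c_j$ except at end points of the second kind. Let
$\psi_\eta$ be an ambient isotopy that carries $\Gamma_t$ to
$\Gamma_{t-\eta}$. By the preceding paragraph,
$\psi_\eta(\tilde c_j)\subset D(a,t-\eta)$ for small $\eta$. Hence
$$E(a,t-\eta)\supset E_\eta:=\big(W_{t-\eta}\cap D(a,t-\eta)\big)
\cup\bigcup_j\psi_\eta(\tilde P_j).$$
As $E_0=E(a,t)$, we get \eqref{no jump}. Near interior points of $c_j$,
the set $E_\eta$ agrees with $D(a,t-\eta)$. Near interior points of
$\sigma_j$, it agrees with $W_{t-\eta}$. The $\delta$-neighborhood of the
finite set $\partial W_t\cap\partial D$ contributes $O(\delta\eta)$ to
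$|E_\eta|-|E_0|$. The radius of $D(a,t-\eta)$ grows with $\eta$ at the
rate $3/(2r)$. For $A(a,t)<1$, we thus obtain
$$|E_\eta|=A(a,t)+\eta\sum_j
\Big(\int_{\sigma_j}\kappa\,ds+\tfrac32\omega_j\Big)+o(\eta).$$
The interiors of the arcs $\sigma_j$ contain at most one triple point
altogether. So \eqref{rate} follows from \eqref{GB eq}.

\emph{Step 2: Dependence on the radius.} Assume that $0<A(a,t)<1$ and
$S\le\pi/2$. We fix $t$ and regard $A$ as a function of $r$. We claim
that $A-B$ has no local maximum at $r$ if $B\in C^{1,1}$ and
$B''\le\frac32$.

Let $\ell$ be the total length of the mouths. Enlarging the disk adds a
layer on the outer side of each mouth, so
$A(r+\eta)\ge A(r)+\ell\eta-o(\eta)$. At a local maximum, this forces
$B'(r)\ge\ell$. On the other hand, $\alpha_j+\alpha_j'<\pi/2$. So $c_j$
continues to a cross-cut in $P_j$ on the circle of radius $r-\eta$. At
$\eta=0$, its length decreases at the rate
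$\cot\alpha_j+\cot\alpha_j'+\omega_j\in(2,\infty]$. Integrating, we get
$$A(r-\eta)\ge A(r)-\ell\eta+\eta^2\ge A(r)-B'(r)\eta+\eta^2$$
for small $\eta>0$. This contradicts the maximality.

\emph{Step 3: Conclusion.} Let $\epsilon>0$ be small. If
$A(1,t)\ge\epsilon+(\frac\pi3+\epsilon)t$ for some $t$, there is a first
such time, and it is positive. By \eqref{no jump}, equality holds at that
time, and \eqref{rate} gives a contradiction. Hence
$A\le\pi t/3<\frac1{32}$ everywhere.

Now let $B=\frac18(a-\frac12)_+^2$. It equals $\frac1{32}$ for $a=1$, and
its second derivative with respect to $r$ is at most $\frac54$. Suppose
that $A(a,t)\ge B+\epsilon$ for some $a\in[\frac12,1]$, and take the
first such time. Then $a<1$. By \eqref{no jump} and the monotonicity of
$A$, we have $A(\cdot,t)\le B+\epsilon$ on $[\frac25,1]$. So $A-B$ has a
local maximum at $a$, and Step 2 yields $S>\pi/2$. Then \eqref{rate}
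implies $A(a,t-\eta)>A(a,t)$ for small $\eta$, contrary to the choice of
$t$. We conclude that $A(\frac12,t_1)=0$. As
$D(\frac12,t_1)\supset B_{1/2}(y)$, the lemma is proved.
\end{proof}

\noindent We need some plane topology. By the Schoenflies theorem for
graphs, $N$ is the image of a regular network under a homeomorphism of
the plane, and this homeomorphism can be approximated by diffeomorphisms,
see \cite{Moise}. In particular, each curve $N^e$ has arbitrarily small
neighborhoods which are topological disks. So if $d(\Gamma,N)$ is small,
corresponding cycles of $\Gamma$ and $N$ have the same winding numbers on
any given compact subset of $\R^2\setminus N$. It follows that the cycle
which bounds a grain $V$ of $N$ also bounds a grain $W$ of $\Gamma$,
since every other curve has a point on the other side of that cycle. By
Euler's formula, all grains of $\Gamma$ arise in this way. For small
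$d(\Gamma,N)$, the grain $W$ contains any given closed subset of $V$ and
lies in any given neighborhood of $\overline V$.

\begin{lemma}\label{stay lem}
For every $\epsilon>0$, there is $\delta>0$ such that a regular solution
with $d(\Gamma_0,N)\le\delta$ fulfills $d(\Gamma_t,N)\le\epsilon$ for
$t\le\delta$, as long as it exists. The same holds with $d_F$ in place
of $d$.
\end{lemma}

\begin{proof}
Let $r>0$ be so small that, for each triple point $p$ of $N$, the disk
$\overline{B_{6r}(p)}$ meets no other triple point and only the three
curves that end at $p$. A point $y\in\partial B_r(p)$ lies in the closure
of at most two grains. So there is $\rho\in(0,r)$ such that every such
$y$ has distance greater than $2\rho$ from one of the three grains at
$p$. Choose $\delta\le\rho^2/40$ so small that $\delta<r$ and that the
grains of $\Gamma_0$ lie within distance $\rho$ of those of $N$.

Suppose that all triple points stay in their disks $\overline{B_r(p)}$ up
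to a time $t_1\le\delta$. By \eqref{heat eq}, $\Op(|\gamma-x|^2+2t)=0$
for all $x$. By the minimum principle, $\Gamma^e_t$ lies within distance
$\sqrt{2t}$ of the union of $\Gamma^e_0$ and the paths of its end points.
So it lies within distance $2r$ of $N^e$. If a triple point reached some
$y\in\partial B_r(p)$ at time $t_1$, Lemma \ref{finger lem} would apply
to one of its three grains. This is impossible, as $y$ would lie on the
boundary of that grain. Thus, for $t\le\delta$, the triple points stay
within distance $r$ and the curves within distance $2r$ of those of $N$.
Every interior point of the arc $N^e$ separates its ends, so the
connected set $\Gamma^e_t$ also passes near every point of $N^e$ if $r$
is small. This proves the claim for $d$.

Now assume that $d_F(\Gamma_0,N)\le\delta$, and identify an edge $e$ with
$[0,1]$. Let $x_1$ precede $x_2$ on $\Gamma^e_t$. The function
$$|\gamma(u_1,t')-x_1|^2+|\gamma(u_2,t')-x_2|^2+5t',
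\qquad0\le u_1\le u_2\le1,\quad0\le t'\le t,$$
has minimum at most $5t$. By \eqref{heat eq}, the minimum is not attained
where $t'>0$ and $0<u_1\le u_2<1$; if $u_1=u_2$, we vary both points
together. So it is attained where $t'=0$, $u_1=0$, or $u_2=1$. In each
case, $x_1$ and $x_2$ lie within distance $2r+\sqrt{5\delta}$ of two
points of $N^e$ in the same order. Assign to $u\in[0,1]$ the parameter of
a point of $N^e$ nearest to $\gamma(u,t)$. The inverse of the
parametrization of $N^e$ is uniformly continuous. So, up to errors that
tend to zero with $r$, this assignment is continuous and non-decreasing
and fixes $0$ and $1$. It is therefore uniformly close to a homeomorphism
of $[0,1]$, and $d_F(\Gamma_t,N)$ is small.
\end{proof}

\section{Estimates for one Grain}\label{grain sec}

\noindent We now prove that narrow pockets of a grain disappear after a
time comparable to their total area. This leads to bounds for length and
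curvature.

In each grain of $N$, we fix a \emph{core} $O$. This is a closed round
disk or, for the unbounded grain, the complement of a large open round
disk. We also fix neighborhoods $U_e$ of the curves $N^e$ whose closures
are topological disks disjoint from the cores.

\begin{lemma}\label{setup lem}
There are $\epsilon_0,c_0>0$ such that every network with
$d(\Gamma,N)\le\epsilon_0$ has the following properties.
\begin{enumerate}[(a)]
\item We have $\Gamma^e\subset U_e$, and each grain contains its core.
  The distances between triple points, and between $\Gamma$ and the
  cores, exceed $c_0$. The circles $\partial O$ have radius at least
  $2c_0$.
\item A cross-cut of a grain of length at most $c_0$ cuts off a bounded
  pocket that misses the core. The interior of its boundary arc contains
  at most one triple point.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (b) needs a proof. Choose $r>0$ with $B_r(p)\subset U_e$ whenever
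$N^e$ ends at $p$. For small $\epsilon_0$ and $c_0$, there are two
possibilities for the cross-cut $c$. Either both ends lie on one curve
$\Gamma^e$ and $c\subset U_e$, or they lie on two curves $\Gamma^e$,
$\Gamma^{e'}$ that meet in a disk $B_r(p)$ containing $c$. Let $\sigma$
be the boundary arc which joins the ends within $\Gamma^e$ or through
that triple point, respectively. The Jordan curve $\sigma\cup c$ is a sum
of loops in $U_e$ and $U_{e'}$, so it encloses no core. One of its sides
is a part of the given grain. The other side contains all other grains
and their cores, so it is the exterior.
\end{proof}

\noindent By Lemma \ref{stay lem}, there is $T\in(0,1)$ such that
$d(\Gamma_0,N)\le T$ implies $d(\Gamma_t,N)\le\epsilon_0$ for $t\le T$.
This is the time in Theorem \ref{main thm}. We call regular solutions
with $d(\Gamma_0,N)\le T$ \emph{admissible}, and consider them only for
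$t\le T$.

Let $M$ be the area of the complement of the unbounded core. Throughout,
$K$ denotes a number with $K\ge\max\{1,16M/c_0^2\}$. For a grain $W$ of
an admissible solution, we define the \emph{defect}
$$m_K(W)=\sup\left\{|E|-K\,P(E;W)^2:E\subset W\setminus O\right\}\ge0,$$
where $P(E;W)$ is the perimeter of the measurable set $E$ in $W$.

\begin{lemma}\label{max lem}
If $m_K(W)>0$, the supremum is attained by a finite union $E$ of disjoint
pockets as in Lemma \ref{setup lem}\,(b). Their mouths have disjoint
closures and are circular arcs of radius $2K\,P(E;W)$ with $E$ on the
inner side. They meet $\partial W$ orthogonally and not at triple points.
\end{lemma}

\begin{proof}
A maximizer $E$ exists by compactness in $BV$. Its perimeter $P=P(E;W)$
is positive and at most $\sqrt{M/K}\le c_0/4$. By slicing, some circle at
a constant distance between $c_0/2$ and $c_0$ from $O$ misses the
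essential boundary of $E$. It does not lie in $E$, for otherwise the
radial segments between it and $O$ would give $P\ge c_0$. The part $E'$
of $E$ between this circle and $O$ fulfills $|E'|\le P(E';\R^2)^2/4\pi$.
Removing it would increase the functional unless $|E'|=0$. So $E$ has
positive distance from $O$.

The set $E$ minimizes perimeter for its area. Hence $W\cap\partial E$ is
smooth \cite{Maggi}, and by the first variation its curvature is
$1/(2KP)$. A full circle of this curvature would be longer than $P$. So
$W\cap\partial E$ consists of circular cross-cuts. The union of their
pockets contains $E$ and has no larger perimeter, so it equals $E$. As
$\partial W$ is piecewise smooth with angles of $120^\circ$, a pocket
with a sufficiently short mouth, of length $\ell$, has area less than
$\ell^2$. Removing it would increase the functional. So there are only
finitely many pockets.

Finally, an angle of less than $\pi/2$ between a mouth and $\partial W$,
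or between two mouths, can be cut short within distance $\eta$ of its
vertex. This decreases $P$ by a multiple of $\eta$ and changes the area
by $O(\eta^2)$. So no such angle occurs, which gives the remaining
assertions.
\end{proof}

\noindent The next lemma uses the second variation as in
\cite{Hamilton,AB}.

\begin{lemma}\label{defect lem}
For a grain of an admissible solution and $0\le t_0\le t$, we have
$$m_K(W_t)\le\max\{m_K(W_{t_0})-(t-t_0),\,0\}.$$
\end{lemma}

\begin{proof}
The grains at nearby times are related by bi-Lipschitz maps that fix $O$
and whose constants are close to one. So $m(t)=m_K(W_t)$ is continuous.
It suffices to show that $m(t-\eta)\ge m(t)+\eta$ for small $\eta>0$
whenever $t>0$ and $m(t)>0$.

Take $E$ from Lemma \ref{max lem}. Let its mouths have lengths $\ell_j$
and end points $z_j,z_j'$. We have $P=\sum\ell_j$, and the opening angles
are $\omega_j=\ell_j/(2KP)\le1/(2K)$. We keep the centers of the circles
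fixed and vary their radii and the time. This produces competitors for
which $\Phi=|E|-KP^2$ is a smooth function. Let primes denote derivatives
with respect to the $j$-th radius. As the mouth is orthogonal to
$\partial W_t$, we have $|E|'=\ell_j$, $\ell_j'=\omega_j$, and
$\ell_j''=-\kappa(z_j)-\kappa(z_j')$. Hence
$$0\ge\Phi''=\omega_j-2K\omega_j^2
+2KP\big(\kappa(z_j)+\kappa(z_j')\big).$$
As $2K\omega_j\le1$, this gives $\kappa(z_j)+\kappa(z_j')\le0$. For fixed
radii, we deduce that $\partial_t\ell_j=-\kappa(z_j)-\kappa(z_j')\ge0$.
By \eqref{GB eq}, the area of the $j$-th pocket changes at a rate of at
most $-\pi+\omega_j+\frac\pi3<-1$. Thus $\partial_t\Phi<-1$, and the
claim follows.
\end{proof}

\noindent The defect can be estimated by comparison with a subdomain.

\begin{lemma}\label{sub lem}
Let $U\subset W$ be a connected open set with compact Lipschitz boundary
and $O\subset U$. Then $m_K(W)\le|W\setminus U|$ for $K\ge K(U)$. The
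constant $K(U)$ stays bounded along a sequence whose boundaries converge
smoothly to an embedded curve disjoint from $O$.
\end{lemma}

\begin{proof}
Intersect $U$ with a disk that contains $\partial O$ and the complement
of the unbounded core in its interior. As $E$ misses $O$, the relative
isoperimetric inequality in this bounded domain gives
$|E\cap U|\le K(U)\,P(E;U)^2$. Its constant is controlled under
bi-Lipschitz maps.
\end{proof}

\noindent In the next three lemmata, we consider an admissible solution
such that
\begin{equation}\label{zero defect}
m_K(W_{t_0})=0\quad\text{for all grains.}
\end{equation}
By Lemma \ref{defect lem}, this remains true for $t\ge t_0$.

\begin{lemma}\label{turning lem}
For $t\ge t_0$, any two points $x,x'\in\Gamma_t$ with
$\ell=|x-x'|\le c_0$ lie in a connected subset of
$\Gamma_t\cap\overline{B_{3K\ell}(x)}$.
\end{lemma}

\begin{proof}
Each component of $[x,x']\setminus\Gamma_t$ is a cross-cut of a grain.
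Let $Q$ be its pocket and $f(r)=|Q\setminus B_r(x)|$. Then
$f(\ell)\le K\ell^2$. For almost every $r>\ell$, the perimeter of
$Q\setminus B_r(x)$ in the grain is at most $-f'(r)$, so
$f\le K(f')^2$. Thus $\sqrt f$ decreases at least at the rate
$1/(2\sqrt K)$ while it is positive, and $f(\ell+2K\ell)=0$. Replace each
cross-cut in $[x,x']$ by the boundary arc of its pocket. The closure of
the resulting set is as required.
\end{proof}

\begin{lemma}\label{length lem}
For $t>t_0$, we have $L(t)\le C(K)\,(t-t_0)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $0<\rho\le c_0$. We divide each curve into arcs of length $\rho$ and
a shorter remainder. Call an arc straight if $\int|\kappa|\,ds\le1$ on
it. By the Cauchy-Schwarz inequality, at most
$\rho\int_{\Gamma_t}\kappa^2\,ds$ arcs are not straight. The midpoint of
a straight arc has distance at least $\rho/3$ from its ends. By Lemma
\ref{turning lem}, the midpoints of two straight arcs are therefore at
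least $\rho/(9K)$ apart. As $\Gamma_t$ lies in a fixed disk, we obtain
$$L\le\frac C\rho+\rho^2\int_{\Gamma_t}\kappa^2\,ds.$$
While $L\ge2C/c_0$, we may take $\rho=2C/L$ and get
$L'\le-L^3/(8C^2)$. As $L$ is non-increasing and $T<1$, integration
yields the claim.
\end{proof}

\begin{lemma}\label{curv lem}
For $\eta>0$ and $t\ge t_0+\eta$, we have
$|\partial_s^j\kappa|\le C(K,\eta,j)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Consider the rescaled networks $\Sigma=(\Gamma_t-x)/r$ with
$t\ge t_0+\eta/2$, $x\in\R^2$, and $r>0$. By \eqref{mon eq} and the
length bound at time $t_0+\eta/4$, they fulfill
$\int_\Sigma g\,ds\le C_1=C_1(K,\eta)$. In particular, their length in
any disk is at most a constant times its radius. We claim that there is
$\delta=\delta(K,\eta)>0$ such that
\begin{equation}\label{gap eq}
r\le\delta\quad\text{and}\quad
\int_\Sigma\left|\vec\kappa+\tfrac12X^\perp\right|^2g\,ds\le\delta
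\quad\text{imply}\quad\int_\Sigma g\,ds\le1.51.
\end{equation}

Otherwise, there are counterexamples $\Sigma_i$ with $\delta=1/i$. Their
curvature is locally bounded in $L^2$, and the distances between their
triple points tend to infinity. They all meet a fixed disk, as
$\int g\,ds>1.51$. After passing to a subsequence, either one triple
point stays bounded, or all of them tend to infinity. As a base point, we
take that triple point in the first case and a point in the fixed disk in
the second. We parametrize the three or two branches that start at the
base point by arc length. A subsequence converges in $C^1_{loc}$, and
weakly in $W^{2,2}_{loc}$, to three balanced curves of infinite length or
to one complete curve. The limit solves $\vec\kappa+\frac12X^\perp=0$. By
Lemma \ref{turning lem}, for large $R$, all of $\Sigma_i\cap B_R(0)$ is
connected to the base point within $B_{7KR}(0)$, where the length is
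bounded. So it lies in initial parts of these branches of bounded length.
Hence $\int_{\Sigma_i}g\,ds$ converges to the integral of $g$ over the
limit.

The limit curves have finite length in each disk, so they are unbounded.
Along a solution of $\vec\kappa+\frac12X^\perp=0$, the quantity
$\kappa e^{-|X|^2/4}$ is constant and $|\kappa|\le|X|/2$. Thus
$\kappa=0$, and each limit curve lies on a line through the origin. So
the limit is such a line or consists of three half-lines starting at the
origin. The integral of $g$ equals $1$ or $\frac32$. This proves
\eqref{gap eq}.

Now let $t\ge t_0+3\eta/4$, $r_1=\min\{\delta,\sqrt\eta/2\}$, and
$r_0=r_1e^{-C_1/\delta}$. By \eqref{mon eq}, for every $x$, the network
$(\Gamma_{t-r^2}-x)/r$ fulfills the assumptions of \eqref{gap eq} for
some $r\in[r_0,r_1]$. Hence $\Theta(x,t,r)\le1.51$ for all $r\le r_0$,
and Theorem \ref{INS thm} applies with $\rho=r_0$.
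\end{proof}

\begin{corollary}\label{time cor}
Every admissible solution exists on $[0,T]$.
\end{corollary}

\begin{proof}
Lemma \ref{sub lem} with $U=W_0$ gives \eqref{zero defect} for $t_0=0$
and some $K$ that depends on the solution. So the curvature is bounded
away from $t=0$. All curves have length at least $c_0$.
\end{proof}

\section{Existence}\label{ex sec}

\noindent In order to pass to a limit, we need \eqref{zero defect} with a
constant $K$ that is independent of the approximation. If $N$ has area
zero, this is immediate.

\begin{lemma}\label{null lem}
Let $|N|=0$ and $t_0\in(0,T)$. There are $\delta>0$ and $K$ such that
\eqref{zero defect} holds for every admissible solution with
$d(\Gamma_0,N)\le\delta$.
\end{lemma}

\begin{proof}
For a grain $V$ of $N$, choose a smooth connected open set $U\supset O$
with $\overline U\subset V$ and $|\overline V\setminus U|<t_0$. For small
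$\delta$, we have $U\subset W_0$ and $|W_0\setminus U|<t_0$. Now apply
Lemmata \ref{sub lem} and \ref{defect lem}.
\end{proof}

\noindent In general, we let the subdomain move as well. We use the
following result of Lauer \cite[Corollary 1.6]{Lauer}: if smooth embedded
closed curves converge uniformly to a continuous closed curve, then, for
each fixed $t>0$, the lengths of their evolutions under curve shortening
flow at time $t$ are bounded along the sequence.

\begin{lemma}\label{fat lem}
Let $(\Gamma^i_t)$ be admissible solutions with
$d_F(\Gamma^i_0,N)\to0$, and let $t_0\in(0,T)$. Then \eqref{zero defect}
holds along a subsequence with a fixed constant $K$.
\end{lemma}

\begin{proof}
We treat one grain $V$ of $N$ at a time. Let it have $n$ triple points.
Choose smooth Jordan curves $c^i_0\subset W^i_0$ which converge uniformly
to $\partial V$ and bound domains $U^i_0\subset W^i_0$ with
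$|W^i_0\setminus U^i_0|\to0$. Let $c^i_t=\partial U^i_t$ move by curve
shortening flow. Then $U^i_t\subset W^i_t$ and, by \eqref{area eq},
$$|W^i_t\setminus U^i_t|=|W^i_0\setminus U^i_0|+\frac{n\pi}3\,t.$$
The curve $c^i_t$ stays within distance $\sqrt{2t}$ of $c^i_0$ and exists
until its enclosed area vanishes \cite{Grayson}. So we can fix $t_1>0$
with $(1+\frac{n\pi}3)t_1<t_0$ such that, for large $i$, these curves
exist and stay away from $O$ on $[0,t_1]$.

By Lauer's estimate, their lengths are bounded at time $t_1/2$. So
$\int\kappa^2\,ds$ is bounded at some times in $[t_1/2,3t_1/4]$. As the
lengths are also bounded below, we have the standard estimate
$\frac d{dt}\int\kappa^2\,ds\le C(1+\int\kappa^2\,ds)^3$, and higher
derivatives are controlled shortly afterwards. Hence a subsequence
converges smoothly, on an open interval $I\subset(0,t_1)$, to an immersed
solution.

Let $t\in I$. Two sheets of the limit through the same point are limits
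of disjoint arcs. So they are ordered graphs locally in space and time,
and coincide near that point by the strong maximum principle. The limit
curve thus covers an embedded curve. Its rotation index is $\pm1$, so it
is embedded. By Lemma \ref{sub lem}, there is $K$ such that
$m_K(W^i_t)\le n\pi t_1/3$ for large $i$. Lemma \ref{defect lem} gives
$m_K(W^i_{t_0})=0$.
\end{proof}

\begin{lemma}\label{compact lem}
Let $(\Gamma^i_t)$ be admissible solutions. Assume that
$d_F(\Gamma^i_0,N)\to0$, or that $|N|=0$ and $d(\Gamma^i_0,N)\to0$. Then
a subsequence converges smoothly on compact subsets of $(0,T]$ to a
solution starting from $N$. In the first case, $d_F(\Gamma_t,N)\to0$ for
$t\to0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{null lem} or Lemma \ref{fat lem} to a sequence of
times $t_0\to0$ and pass to a diagonal sequence. Parametrize the curves
with constant speed. By Lemmata \ref{length lem} and \ref{curv lem}, a
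further subsequence converges smoothly to a family of immersions that
fulfills the flow equation and the balancing condition.

Suppose that two points of $G$ have the same image at some time $t>0$. By
Lemma \ref{turning lem}, they are joined by arcs in $G$ whose images in
$\Gamma^i_t$ have diameters tending to zero. This contradicts the smooth
convergence to an immersion. So the limit consists of networks. Its
behavior for $t\to0$ follows from Lemma \ref{stay lem}.
\end{proof}

\noindent Write $N=\Psi(N')$, where $N'$ is regular and $\Psi$ is a
homeomorphism of the plane. We approximate $\Psi$ by diffeomorphisms and
correct the angles in small disks around the triple points. This gives
regular networks with $d_F(\Gamma^i_0,N)\to0$. Thus Lemma
\ref{compact lem} proves part (i) of Theorem \ref{main thm}.

If $|N|>0$, some bounded grain $V$ has $|\overline V|>|V|$. Before
applying $\Psi$, we deform $N'$ slightly such that the boundary of the
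corresponding grain moves strictly inwards, or strictly outwards. We
obtain one approximating sequence with $W^i_0\subset V$ and another one
with $W^i_0\supset\overline V$. The areas $|W^i_0|$ converge to $|V|$ and
to $|\overline V|$, respectively. By \eqref{area eq}, the areas of this
grain in the two limit solutions differ by $|\partial V|>0$ at all times.
This proves part (iii).

\section{Uniqueness}\label{uni sec}

\noindent For a piecewise smooth path $\Gamma^\lambda$,
$0\le\lambda\le1$, of regular networks, we call
$$\int_0^1\int_{\Gamma^\lambda}|\langle\gamma_\lambda,\nu\rangle|
\,ds\,d\lambda$$
the \emph{swept area}. It controls the distance between the evolutions of
the two ends of the path. Note that only the length at the final time
enters the estimate.

\begin{lemma}\label{stab lem}
Let $(\Gamma^\lambda_t)$, $0\le\lambda\le1$, be admissible solutions
whose initial networks form a path with swept area $\mathcal A$. Assume
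that at some time $t\in(0,T]$ all of them have length at most $L$. Then,
for every grain and every $\phi\in C^1_c(\R^2)$,
$$\Big|\int_{W^1_t}\phi\,dx-\int_{W^0_t}\phi\,dx\Big|
\le C\,L\,\mathcal A\,\|\phi\|_{C^1},$$
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Fix $\lambda$, let $\xi$ and $h$ be as in Lemma \ref{lin lem}, and put
$\mu=\int_{\Gamma^\lambda_0}|h|\,ds$. The period $2\pi b_k$ of $\xi$
around the $k$-th bounded grain is independent of time, so
$|2\pi b_k|\le\mu$. Let $o_k$ be the center of the core of that grain.
The boundaries of the bounded grains generate the homology of $G$.
Therefore
$$\xi-\sum_kb_k\,d\arg(\gamma-o_k)=dF$$
for a single-valued function $F$ on $G\times(0,T]$. By Lemma
\ref{lin lem} and \eqref{heat eq}, $F$ fulfills the Kirchhoff condition
and $|\Op F|\le C\mu$. On each set $U_e$, the function $\arg(\cdot-o_k)$
has a bounded branch. So $\limsup_{t\to0}\osc_GF(\cdot,t)\le C\mu$.

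At a spatial maximum of $F$, we have $\partial_sF=0$ and
$\partial_s^2F\le0$. This is also true at a triple point, where the three
outgoing derivatives are non-positive and add up to zero. The analogous
statement holds at a minimum. So the maximum principle yields
$\osc_GF(\cdot,t)\le C\mu$ for all $t\le T$. Up to sign,
$$\frac d{d\lambda}\int_{W^\lambda_t}\phi\,dx
=\int_{\partial W^\lambda_t}\phi\,dF
+\sum_kb_k\int_{\partial W^\lambda_t}\phi\,d\arg(\gamma-o_k).$$
We subtract a constant from $F$ and integrate the first term by parts.
Both terms are then bounded by $CL\mu\|\phi\|_{C^1}$. It remains to
integrate over $\lambda$.
\end{proof}

\noindent Two networks near $N$ may wind around each other many times, so
a carelessly chosen path between them can sweep out a large area. We
avoid this by using a bounded number of monotone deformations.

\begin{lemma}\label{path lem}
Let $|N|=0$ and $\epsilon>0$. There is $\delta>0$ such that any two
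regular networks with $d(\cdot,N)\le\delta$ are joined by a path of
regular networks with $d(\cdot,N)\le\epsilon$ whose swept area is at most
$\epsilon$.
\end{lemma}

\begin{proof}
By the Schoenflies theorem and smooth approximation, $N$ has arbitrarily
thin neighborhoods of the following form. There are disjoint closed
topological disks $D_p$ around the triple points. For each edge $e$, with
ends $p$ and $q$, a closed band $B_e$ is attached along its two short
sides to $D_p$ and $D_q$. The bands are disjoint and do not meet the
disks elsewhere. All boundaries are piecewise smooth, and $N^e$ lies in
the interior of the disk $Z_e=D_p\cup B_e\cup D_q$. We can make the
diameters of the $D_p$ small and keep $Z_e$ close to $N^e$. As $|N|=0$,
the areas $|Z_e|$ are then small as well.

We only use networks whose triple points and curves lie in the interiors
of the corresponding sets $D_p$ and $Z_e$. They fulfill
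$d(\cdot,N)\le\epsilon$ if the neighborhood is thin enough. For small
$\delta$, the two given networks are of this kind. We deform both of them
to the same network, mainly by the following move. If two smooth arcs
agree near their ends and their remaining parts bound a disk, we push one
of them monotonically across this disk to the other. The swept area is
the area of the disk.

\emph{Step 1: The bands.} After a small perturbation, the curves are
transversal to the short sides. Let $\Gamma$ be either network. The
component of $\Gamma\cap D_p$ that contains the triple point has three
legs, which end on the three different short sides. It divides $D_p$ into
three sectors. Each of these contains one of the three free arcs of
$\partial D_p$, that is, the arcs between the short sides. Every other
component of $\Gamma\cap D_p$ has both ends on the same short side. So it
does not separate the legs from a free arc. Hence each free arc can be
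joined to the triple point within $D_p\setminus\Gamma$.

Given $e$, choose an arc that runs through $B_e$, and slightly beyond,
so close to one of the long sides that it misses both networks. By the
preceding paragraph, we can extend it within $D_p$ and $D_q$ to an arc
which agrees with $\Gamma^e$ near its ends and is otherwise disjoint from
$\Gamma$. This arc and $\Gamma^e$ bound a disk in $Z_e$. The rest of
$\Gamma$ is connected and leaves $Z_e$, so it does not enter that disk.
We push $\Gamma^e$ to the new arc, sweeping out an area of at most
$|Z_e|$. We do this for both networks and for one edge after the other.
Then the two networks agree outside the disks $D_p$ and near their
boundaries. In $D_p$, each of them consists of just three legs.

\emph{Step 2: The disks.} By a deformation with arbitrarily small swept
area, we make the legs straight near the triple point. Extend the first
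leg slightly beyond the triple point, and use normal coordinates $(x,y)$
along it. The first leg is then $\{y=0,\,x\ge0\}$, and the other two are
given by $x=-|y|/\sqrt3$ for small $|y|$. Let $\chi\ge0$ be a bump
function which equals one near zero. We replace these two legs by
$$x=-|y|/\sqrt3+\lambda\,\chi(y/\eta)$$
and the first leg by $\{y=0,\,x\ge\lambda\}$. This slides the triple
point along the first leg and preserves the angles. For small $\eta$, the
network stays embedded and the swept area is $O(\eta)$.

In this way, we move the triple points of both networks to the same point
on the common part of their first legs. Now the first legs coincide, and
the other legs agree near both of their ends. Choose an arc with the same
initial and final parts as the second legs, which in between runs very
close to the first leg, to the arc of $\partial D_p$ between the first
two ends, and to these common parts. It lies on the same side of both
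second legs. We push both of them to this arc and treat the third legs
likewise. For each network, this sweeps out an area of at most $|D_p|$.

The two networks now coincide. Up to an arbitrarily small error, the
total swept area is at most $2\sum|Z_e|+2\sum|D_p|$.
\end{proof}

\noindent Now let $|N|=0$, and let $(\Gamma_t)$ and $(\Gamma'_t)$ be two
solutions starting from $N$. Fix $t\in(0,T)$ such that both exist beyond
that time. By Lemmata \ref{null lem} and \ref{length lem}, there are
$\epsilon_1\in(0,T)$ and $L$ such that every regular solution which starts
within $d$-distance $\epsilon_1$ of $N$ has length at most $L$ at time
$t$. Let $0<\epsilon\le\epsilon_1$. For all small $\eta>0$, Lemma
\ref{path lem} applies to $\Gamma_\eta$ and $\Gamma'_\eta$. Lemma
\ref{stab lem} then gives
$$\Big|\int_{W_{t+\eta}}\phi\,dx-\int_{W'_{t+\eta}}\phi\,dx\Big|
\le C\,L\,\epsilon\,\|\phi\|_{C^1}$$
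for corresponding grains. We let $\eta\to0$ and then $\epsilon\to0$, and
obtain $W_t=W'_t$. So the solutions agree for small times. For later
times, they agree by the uniqueness of regular solutions.

Finally, let $d(N_j,N)\to0$ and let $(\Gamma^j_t)$ start from $N_j$.
Choose $\eta_j\to0$ with $d(\Gamma^j_{\eta_j},N)\to0$. For large $j$, the
solutions $(\Gamma^j_{t+\eta_j})$ are admissible, so they exist on
$[0,T]$. By Lemma \ref{compact lem}, every subsequence has a further
subsequence that converges to a solution starting from $N$. As this
solution is unique, the whole sequence converges. Part (ii) follows, and
Theorem \ref{main thm} is proved.

\begin{appendix}
\section{Further Results and Open Problems}\label{further sec}

\noindent The time $T$ is uniform on a $d$-neighborhood of $N$. So a
singularity can only form if the network degenerates topologically.

\begin{corollary}
Let $(\Gamma_t)_{0\le t<t_1}$ be a regular solution. Assume that, for
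some sequence of times $t_i\nearrow t_1$, the maps $\gamma(\cdot,t_i)$
converge uniformly to an injective map. Then the solution extends as a
regular solution beyond $t_1$.
\end{corollary}

\begin{proof}
The limit is a network $N$. Far along the sequence, the solution starting
from $\Gamma_{t_i}$ is admissible. By Corollary \ref{time cor}, it exists
for the time $T$.
\end{proof}

\begin{remark}
Uniqueness in Theorem \ref{main thm} refers to solutions that are modeled
on the graph $G$ for $t>0$, not to weak solutions. Within this class, no
bound on length or curvature is assumed for $t\to0$. As $\Gamma_T$ is
regular, it can serve as the initial condition for the weak flow of
\cite{KT}. So every network has an evolution for all times.
\end{remark}

\begin{problems}\rule{0ex}{1em}
\begin{enumerate}[(i)]
\item Is there a solution of finite length if more than three continuous
  arcs meet at a point? Several triple points then emerge from that
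  point, and three of them on one finger compensate its loss of area.
\item Describe all solutions that start from a network of positive area.
  Are they parametrized by the ways of distributing the area of each
  curve between the two adjacent grains?
\item Does Theorem \ref{main thm} extend to properly embedded networks
  with unbounded curves? For initial networks that are invariant under a
  similarity, uniqueness would then yield spiraling and fractal
  counterparts of the self-similar solutions in \cite{SS}.
\end{enumerate}
\end{problems}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{AB} B.~Andrews and P.~Bryan, \emph{A comparison theorem for the
isoperimetric profile under curve-shortening flow}, Comm. Anal. Geom.
\textbf{19} (2011), 503--539.

\bibitem{BR} L.~Bronsard and F.~Reitich, \emph{On three-phase boundary
motion and the singular limit of a vector-valued Ginzburg-Landau
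equation}, Arch. Rational Mech. Anal. \textbf{124} (1993), 355--379.

\bibitem{GMP} M.~G\"o\ss{}wein, J.~Menzel, and A.~Pluda, \emph{Existence
and uniqueness of the motion by curvature of regular networks},
Interfaces Free Bound. \textbf{25} (2023); arXiv:2003.09962.

\bibitem{Grayson} M.~Grayson, \emph{The heat equation shrinks embedded
plane curves to round points}, J. Differential Geom. \textbf{26} (1987),
285--314.

\bibitem{Hamilton} R.~Hamilton, \emph{Isoperimetric estimates for the
curve shrinking flow in the plane}, Modern methods in complex analysis,
Ann. of Math. Stud. \textbf{137}, Princeton, 1995, 201--222.

\bibitem{Huisken} G.~Huisken, \emph{Asymptotic behavior for singularities
of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990),
285--299.

\bibitem{INS} T.~Ilmanen, A.~Neves, and F.~Schulze, \emph{On short time
existence for the planar network flow}, J. Differential Geom.
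\textbf{111} (2019), 39--89; arXiv:1407.4756.

\bibitem{KT} L.~Kim and Y.~Tonegawa, \emph{On the mean curvature flow of
grain boundaries}, Ann. Inst. Fourier \textbf{67} (2017), 43--142.

\bibitem{Lauer} J.~Lauer, \emph{A new length estimate for curve
shortening flow and low regularity initial data}, Geom. Funct. Anal.
\textbf{23} (2013), 1934--1961; arXiv:1102.5110.

\bibitem{LMPS} J.~Lira, R.~Mazzeo, A.~Pluda, and M.~S\'aez,
\emph{Short-time existence for the network flow}, Comm. Pure Appl. Math.
\textbf{76} (2023); arXiv:2101.04302.

\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric
variational problems}, Cambridge University Press, 2012.

\bibitem{MNPS} C.~Mantegazza, M.~Novaga, A.~Pluda, and F.~Schulze,
\emph{Evolution of networks with multiple junctions}, Ast\'erisque
\textbf{452} (2024); arXiv:1611.08254.

\bibitem{MNT} C.~Mantegazza, M.~Novaga, and V.~M. Tortorelli,
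\emph{Motion by curvature of planar networks}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) \textbf{3} (2004), 235--324.

\bibitem{MS} R.~Mazzeo and M.~S\'aez, \emph{Self-similar expanding
solutions for the planar network flow}, S\'emin. Congr. \textbf{22},
Soc. Math. France, 2011, 159--173.

\bibitem{Moise} E.~E. Moise, \emph{Geometric topology in dimensions 2 and
3}, Springer, 1977.

\bibitem{Saez} M.~S\'aez Trumper, \emph{Uniqueness of self-similar
solutions to the network flow in a given topological class}, Comm.
Partial Differential Equations \textbf{36} (2011), 185--204.

\bibitem{SS} O.~C. Schn\"urer and F.~Schulze, \emph{Self-similarly
expanding networks to curve shortening flow}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) \textbf{6} (2007), 511--528.

\bibitem{SW} F.~Schulze and B.~White, \emph{A local regularity theorem
for mean curvature flow with triple edges}, J. Reine Angew. Math.
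\textbf{758} (2020), 281--305.

\bibitem{ST} A.~Sobnack and P.~M. Topping, \emph{Delayed parabolic
regularity for curve shortening flow}, arXiv:2408.04049.

\end{thebibliography}

\end{document}
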